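\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\GBC}{\mathrm{GBC}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\Vopenka}{Vop\v{e}nka}

\title{Subtlety and Weak Compactness Revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
In \cite{bdgm}, Boney, Dimopoulos, Gitman and Magidor proved in G\"odel--Bernays set theory with global choice that $\Ord$ is subtle exactly when the weak compactness cardinals of each abstract logic form a stationary class. We give a short, self-contained proof that needs neither Kunen's inconsistency theorem nor the strengthening of subtlety to regular cardinals.
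\end{abstract}

\maketitle

\section{Introduction}

Large cardinals have long served to measure how much of the compactness theorem survives beyond first-order logic. Magidor \cite{magidor} showed that a strong compactness cardinal for second-order logic exists just when an extendible cardinal does, and Makowsky \cite{makowsky} showed that asking for one for every logic amounts to \Vopenka's principle. Boney, Dimopoulos, Gitman and Magidor \cite{bdgm} added several characterizations to this list. We are concerned with their counterpart of Makowsky's theorem for weak compactness \cite[Theorem 5.3]{bdgm}: over $\GBC$, the principle that $\Ord$ is subtle holds if and only if each logic has stationarily many weak compactness cardinals.

Each half of the original proof has an obstacle to overcome. To derive compactness, a theory of size $\alpha$ must be coded by a subset of $\alpha$, although a language of size $\alpha$ may have more than $\alpha$ sentences when $\alpha$ has small cofinality. So the authors first strengthen subtlety to yield regular cardinals \cite[Proposition 5.2]{bdgm}, and then analyze where the sets of sentences grow continuously. To derive subtlety, they produce an elementary embedding between expansions of ranks $V_\alpha$, whose critical point must be placed in a given club. For this they thin out the club and invoke Kunen's inconsistency theorem \cite{kunen}. L\"ucke \cite[Theorem 1.4]{luecke} later extended the theorem to $\ZFC$, with essential subtlety in place of subtlety. His treatment rests on a characterization of that principle by $C^{(n)}$-strongly unfoldable cardinals, due to Bagaria and L\"ucke \cite{bl}.

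Both obstacles can be removed by elementary means. For the first, we name the symbols of a theory in order of their first appearance. Each sentence then uses only a bounded part of the language, and cofinalities no longer matter. For the second, we replace ranks by successor ordinals equipped with a ladder system, and a few lines about increasing maps take the place of Kunen's theorem. The resulting proof works directly from the definitions and quotes no theorem about large cardinals.

Two ingredients are borrowed. The outline is that of \cite{bdgm}: apply subtlety to a sequence of counterexamples to compactness, and apply compactness to an elementary diagram together with one tailor-made sentence. The ladder argument is the one by which \Vopenka, Pultr and Hedrl\'{\i}n \cite{vph} put a rigid relation on every set (see also \cite{nesetril}). Our contribution is to notice that this argument and the renaming make the heavier tools unnecessary.

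Section \ref{sec:prelim} collects the definitions. Section \ref{sec:proof} proves one proposition for each direction, deduces the theorem, and closes with a comment on global choice.

\section{Logics and subtlety}\label{sec:prelim}

\subsection{Abstract logics}
We use the framework of \cite[Definition 2.1]{bdgm}. A \emph{language} is a set of symbols, each of which has a \emph{type}: constant, $n$-ary function or $n$-ary relation, for some $n<\omega$. Structures are nonempty. A \emph{renaming} is a type-preserving bijection $f:\tau\to\rho$ between languages. It induces a bijection $f^*$ from the $\tau$-structures to the $\rho$-structures. We write $f[X]$ for the pointwise image of $X$.

\begin{defin}
A \emph{logic} consists of a class function $\cL$, which gives each language $\tau$ a set $\cL(\tau)$ of sentences, and a class relation $\vDash$ between $\tau$-structures and members of $\cL(\tau)$, subject to these requirements.
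\begin{enumerate}
	\item If $\tau\subseteq\rho$, then $\cL(\tau)\subseteq\cL(\rho)$, and a $\rho$-structure $M$ satisfies $\phi\in\cL(\tau)$ exactly when its reduct $M\rest\tau$ does.
	\item Isomorphic structures satisfy the same sentences.
	\item For each renaming $f:\tau\to\rho$ there is a bijection $f_*:\cL(\tau)\to\cL(\rho)$ such that $M\vDash\phi$ exactly when $f^*(M)\vDash f_*(\phi)$.\footnote{In \cite{bdgm}, $f_*$ is also required to be unique. We never use this. The logic that we construct meets the requirement once equivalent sentences are identified, as is already necessary for first-order logic, and the identification does not affect the proof.}
	\item There is a cardinal $\theta$ such that, for all $\tau$, each $\phi\in\cL(\tau)$ lies in $\cL(\tau_0)$ for some $\tau_0\subseteq\tau$ of size less than $\theta$. The least such $\theta$ is the \emph{occurrence number} of $\cL$.
\end{enumerate}
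\end{defin}

A \emph{theory} is a subset of some $\cL(\tau)$. By clause (1), passing to a larger language does not change whether a theory has a model. We call a theory \emph{${<}\kappa$-satisfiable} if all of its subsets of size less than $\kappa$ have models, and we call $\kappa$ a \emph{weak compactness cardinal} for $\cL$ if all ${<}\kappa$-satisfiable $\cL$-theories of size $\kappa$ have models.

\subsection{Subtlety}
Our base theory throughout is $\GBC$, G\"odel--Bernays set theory with a class well-ordering of the universe. Ordering sets first by rank and then by this well-ordering, we obtain a class injection $e:V\to\Ord$, which we fix. A class of ordinals is \emph{stationary} if it meets every class club. The next definition is the class form of a notion of Jensen and Kunen \cite{jk}.

\begin{defin}
\emph{$\Ord$ is subtle} means that, given a class club $C$ and a class sequence $\seq{A_\alpha\mid\alpha\in\Ord}$ of sets $A_\alpha\subseteq\alpha$, we can find $\alpha<\beta$, both in $C$, with $A_\alpha=A_\beta\cap\alpha$.
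\end{defin}

\section{Subtlety and weak compactness}\label{sec:proof}

We begin by putting failures of weak compactness in a normal form. Given a logic $\cL$ with occurrence number $\theta$ and an ordinal $\alpha$, let $\sigma_\alpha$ be the language whose symbols of type $t$ are the triples $(t,\xi,i)$ with $\xi<\alpha$ and $i<\theta$. These languages increase with $\alpha$.

\begin{prop}\label{prop:rename}
If an infinite cardinal $\kappa$ is not a weak compactness cardinal for $\cL$, then there is a ${<}\kappa$-satisfiable theory $T\subseteq\bigcup_{\xi<\kappa}\cL(\sigma_\xi)$ with no model.
\end{prop}

\begin{proof}
Let $\{\phi_\xi\mid\xi<\kappa\}$ be a ${<}\kappa$-satisfiable theory with no model. Choose sublanguages $\tau_\xi$ of size less than $\theta$ with $\phi_\xi\in\cL(\tau_\xi)$, and injections $i_\xi:\tau_\xi\to\theta$. We may take the language of the theory to be $\tau=\bigcup_{\xi<\kappa}\tau_\xi$. For a symbol $s\in\tau$ of type $t$, put
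$$f(s)=(t,\xi,i_\xi(s)),\quad\text{where $\xi$ is least with $s\in\tau_\xi$.}$$
Then $f:\tau\to f[\tau]$ is a renaming and $f[\tau_\xi]\subseteq\sigma_{\xi+1}$, so the sentence $\psi_\xi=(f\rest\tau_\xi)_*(\phi_\xi)$ lies in $\cL(\sigma_{\xi+1})$. By clauses (1) and (3), a $\tau$-structure $M$ satisfies $\phi_\xi$ exactly when $f^*(M)$ satisfies $\psi_\xi$. Hence, for each $I\subseteq\kappa$, the theory $\{\psi_\xi\mid\xi\in I\}$ has a model exactly when $\{\phi_\xi\mid\xi\in I\}$ does. Take $T=\{\psi_\xi\mid\xi<\kappa\}$.
\end{proof}

Next we describe the structures used for the converse. By global choice, fix for each ordinal $\lambda$ of cofinality $\omega$ a \emph{ladder} $S_\lambda$, that is, a cofinal subset of $\lambda$ of order type $\omega$. For all other $\lambda$, let $S_\lambda=\emptyset$. Given a class club $C$ and a class sequence of sets $A_\alpha\subseteq\alpha$, put
$$A=\{(\xi,\alpha)\mid\xi\in A_\alpha\},\qquad S=\{(\xi,\lambda)\mid\xi\in S_\lambda\},\qquad \bA_\gamma=\seq{\gamma+1,<,C,A,S},$$
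where $\gamma$ is any ordinal and the four relations of $\bA_\gamma$ are restricted to $\gamma+1$.

\begin{prop}\label{prop:ladder}
Suppose that $\kappa\in C$, that $j:\bA_\kappa\to\bA_\gamma$ is an elementary embedding, and that $\eta$ is the least ordinal moved by $j$. Then $\eta<j(\eta)$, both ordinals lie in $C$, and $A_\eta=A_{j(\eta)}\cap\eta$.
\end{prop}

The first paragraph of the proof is the argument of \cite{vph}.

\begin{proof}
As $j$ is strictly increasing, $j(\xi)\geq\xi$ for all $\xi\leq\kappa$. Also $j(0)=0$, so $0<\eta<j(\eta)$. We claim that $j$ has no fixed point $\mu>\eta$. If it had one, then setting $\eta_0=\eta$ and $\eta_{n+1}=j(\eta_n)$ would give a strictly increasing sequence below $\mu$, with supremum $\lambda\leq\mu$. Since $j$ maps $[\eta_n,\eta_{n+1})$ into $[\eta_{n+1},\eta_{n+2})$, it maps $\lambda$ into $\lambda$ and moves every ordinal in $[\eta,\lambda)$. By elementarity, $j$ sends the $n$-th element of $S_\lambda$ to the $n$-th element of $S_{j(\lambda)}$, for each $n<\omega$. So $S_{j(\lambda)}$ is a ladder contained in $\lambda$, which forces $j(\lambda)=\lambda$. But then $j$ fixes each element of $S_\lambda$, although $S_\lambda$ meets $[\eta,\lambda)$. This proves the claim.

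Suppose that $\eta\notin C$. Then $\nu=\sup(C\cap\eta)<\eta$, because $C$ is closed. Since $\kappa\in C$, the least element $\mu$ of $C$ above $\nu$ satisfies $\eta<\mu\leq\kappa$. From $j(\nu)=\nu$ and elementarity we get $j(\mu)=\mu$, contrary to the claim.

So $\eta\in C$, and therefore $j(\eta)\in C$. Finally, for $\xi<\eta$, we have $\xi\in A_\eta$ exactly when $\xi=j(\xi)\in A_{j(\eta)}$.
\end{proof}

\begin{theorem}[{Boney, Dimopoulos, Gitman, Magidor \cite[Theorem 5.3]{bdgm}}]\label{th:main}
In $\GBC$, these statements are equivalent.
\begin{enumerate}
	\item $\Ord$ is subtle.
	\item For each logic $\cL$, the class of weak compactness cardinals for $\cL$ is stationary.
\end{enumerate}
\end{theorem}

\begin{proof}
First, assume (1), and suppose that some class club $C$ contains no weak compactness cardinal for a logic $\cL$. Since each $\cL(\sigma_\xi)$ is a set, the class
$$D=\{\alpha\in C\mid\alpha\text{ is an infinite cardinal and }e[\cL(\sigma_\xi)]\subseteq\alpha\text{ for all }\xi<\alpha\}$$
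is a club. For $\alpha\in D$, let $T_\alpha$ be the $e$-least theory as in Proposition \ref{prop:rename} for $\alpha$, and let $A_\alpha=e[T_\alpha]$, which is a subset of $\alpha$. For $\alpha\notin D$, let $A_\alpha=\emptyset$. Subtlety gives $\alpha<\beta$ in $D$ with $A_\alpha=A_\beta\cap\alpha$. As $e$ is injective, $T_\alpha\subseteq T_\beta$ and $|T_\alpha|\leq\alpha<\beta$. But $T_\beta$ is ${<}\beta$-satisfiable and $T_\alpha$ has no model, a contradiction.

Second, assume (2). Let a class club $C$ and a class sequence of sets $A_\alpha\subseteq\alpha$ be given, and form the structures $\bA_\gamma$. Extend first-order logic by a sentence $\Psi(\bar R)$ for each quadruple $\bar R$ of relation symbols of arities $2,1,2,2$, declaring that
$$M\vDash\Psi(\bar R)\quad\text{if and only if}\quad\seq{|M|,\bar R^M}\cong\bA_\gamma\text{ for some ordinal }\gamma.$$
This definition quantifies only over sets, so it is available in $\GBC$. With renamings acting by substitution of symbols, it gives a logic $\bL(\Psi)$ with occurrence number $\omega$. By (2), some infinite cardinal $\kappa\in C$ is a weak compactness cardinal for $\bL(\Psi)$. Consider the theory
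$$T=\{\Psi(<,C,A,S)\}\cup{\rm ED}(\bA_\kappa)\cup\{c\neq c_\xi\mid\xi\leq\kappa\},$$
where ${\rm ED}(\bA_\kappa)$ is the first-order elementary diagram, $c_\xi$ is its name for $\xi$, and $c$ is a new constant. This theory has size $\kappa$. A subset of smaller size omits some inequality $c\neq c_\xi$, and so holds in $\bA_\kappa$ with $c$ interpreted as $\xi$.

Thus $T$ has a model $M$, and because of $\Psi$ we may take $M$ to be an expansion of some $\bA_\gamma$. The map $j(\xi)=c_\xi^M$ is an elementary embedding of $\bA_\kappa$ into $\bA_\gamma$. It preserves the largest element, so $j(\kappa)=\gamma$. If $j$ moved no ordinal, it would therefore be onto, whereas its range omits $c^M$. So there is a least ordinal $\eta$ moved by $j$, and by Proposition \ref{prop:ladder} the pair $\eta<j(\eta)$ is as subtlety demands.
\end{proof}

We end with the role of global choice, which is part of the base theory of Theorem \ref{th:main} both here and in \cite{bdgm}. In the passage from (1) to (2) it supplies $e$, and it cannot be dropped: for definable classes, that implication can fail in $\ZFC$ \cite[Theorem 5.6]{bdgm}. In the passage from (2) to (1) it serves only to pick the ladders. This use is the price of avoiding Kunen's theorem, since the proof of that implication in \cite{bdgm} does not need global choice. For the form that the equivalence takes in $\ZFC$ alone, see \cite{luecke}.

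\end{document}
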